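\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amsfonts,amsthm}
\usepackage[body={16cm,23cm}]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\es}{{\mathbf e}}
\newcommand{\fs}{{\mathbf f}}
\newcommand{\hs}{{\mathbf h}}
\newcommand{\Os}{{\mathbf O}}
\newcommand{\R}{{\mathcal R}}
\newcommand{\Rb}{\overline{\mathcal R}}
\newcommand{\B}{{\mathcal B}}
\newcommand{\Lplus}{\mathcal{L}^{(\mu,+)}}
\newcommand\A[1]{\mathcal{A}^{(#1)}}
\newcommand\Q[1]{\mathcal{Q}^{(#1)}}
\begin{document}
\title{The universal factorization of the L-operators\\
from a single q-difference equation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Khoroshkin and Tsuboi factorized the universal L-operator of a Verma module of
$U_q(\hat{sl}(2))$ into two q-oscillator L-operators. We give a short proof of
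their formula by reducing it to the first order difference equation of the
q-exponential.
\end{abstract}
Keywords: Baxter Q-operator, universal R-matrix, q-oscillator, q-exponential

\section{Introduction}
Baxter's Q-operators \cite{Bax72} turn the spectral problem for a transfer matrix
into functional relations. In the approach of Bazhanov, Lukyanov and Zamolodchikov
\cite{BLZ}, they are traces of the universal R-matrix over q-oscillator modules,
and the transfer matrix of a Verma module is a product of two of them. Behind this
product lies a factorization of L-operators (see \cite{Der,BLMS} and references
therein). Khoroshkin and Tsuboi \cite[Theorem 4.1]{KT14} proved it for
$U_q(\hat{sl}(2))$ in a universal form, in which no quantum space is chosen.

Their formula contains two q-exponentials. The first is an intertwiner between two
tensor products. It is treated in \cite{KT14} with a q-binomial basis and the
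q-Hadamard identity, and by Cooper, Vlaar and Weston \cite{CVW} with commutation
formulas between the q-exponential and the oscillators. The second is an
L-operator, which is extracted in \cite{KT14} from the infinite product formula
for the universal R-matrix \cite{KT92,TK92}.

We keep the plan of \cite{KT14}, which is to find the intertwiner and then use the
co-product of the R-matrix, but we need none of these tools. Two relations have to
be checked for the intertwiner, and one has to be solved for the L-operator. Our
observation is that, after multiplication by one generator, \emph{all three reduce
to the same equation}, namely the two-term difference equation defining the
q-exponential. No commutator with a power of a generator has to be computed, and no
root vectors appear.

The difference equation and its operator form \eqref{conj} are standard in the
theory of the quantum dilogarithm \cite{FK,FG}, and \eqref{conj} is also a special
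case of the formulas in \cite[Appendix B]{KT14}. Other intertwiners have long been
found by solving such equations; see \cite{DKK}, and \cite{Wes} for cyclic
representations and a root of unity analogue of the factorization. The series
obtained in Section \ref{sec-tri} is Drinfeld's rank one R-matrix \cite{Dr}.

\section{Quantum algebras}
We fix a non-zero complex number $q$, not a root of unity, and a value of $\log q$.
The parameters $\mu\in{\mathbb C}$ and $x\in{\mathbb C}^*$ are arbitrary. The
conventions are those of \cite{KT14}, and we write
\[
\lambda=q-q^{-1},\qquad \kappa=q^{-1}\lambda^2,\qquad
[n]_q=\frac{q^n-q^{-n}}{\lambda},\qquad [X,Y]_p=XY-pYX .
\]

\subsection{$U_q(\hat{sl}(2))$}
We work at level zero, $h_0=-h_1$. The generators $e_i,f_i,h_i$ $(i=0,1)$ obey
\begin{gather*}
[h_i,e_j]=a_{ij}e_j,\qquad [h_i,f_j]=-a_{ij}f_j,\qquad
[e_i,f_j]=\delta_{ij}\frac{q^{h_i}-q^{-h_i}}{\lambda},\\
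[e_i,[e_i,[e_i,e_j]_{q^2}]]_{q^{-2}}=[f_i,[f_i,[f_i,f_j]_{q^{-2}}]]_{q^{2}}=0
\qquad(i\ne j),
\end{gather*}
with $a_{ii}=2$ and $a_{01}=a_{10}=-2$. The co-product is
\begin{equation}\label{cop}
\Delta(e_i)=e_i\otimes1+q^{-h_i}\otimes e_i,\quad
\Delta(f_i)=f_i\otimes q^{h_i}+1\otimes f_i,\quad
\Delta(h_i)=h_i\otimes1+1\otimes h_i,
\end{equation}
and $\Delta'$ is its opposite. Let $\B_+$ be the subalgebra generated by the
$e_i,h_i$, and $\B_-$ the one generated by the $f_i,h_i$. Exponentials
$q^{ch_i}$, $c\in{\mathbb C}$, are included in both.

We use only the defining properties of the universal R-matrix
(see \cite{Dr,KT92} and \cite[Chapter 4]{Lus}). It has the form
\begin{equation}\label{Rform}
\R=\Rb\,q^{h_1\otimes h_1/2},\qquad \Rb=\sum_{m,n\ge0}\Rb_{m,n},\qquad
\Rb_{0,0}=1\otimes1 .
\end{equation}
Here $\Rb_{m,n}$ is a linear combination of tensors $u\otimes w$, where $u$ is a
word with $m$ letters $e_0$ and $n$ letters $e_1$, and $w$ is a word with $m$
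letters $f_0$ and $n$ letters $f_1$. It satisfies
\begin{equation}\label{Rax}
\Delta'(a)\,\R=\R\,\Delta(a)\quad\text{for all }a,\qquad
(\Delta\otimes1)\R=\R_{13}\R_{23}.
\end{equation}
Identities between images of $\R$ are read degree by degree in the letters
$f_0,f_1$ of the last tensor factor.

\subsection{$U_q(sl(2))$}
The elements $e_1,f_1,h_1$ generate a copy of $U_q(sl(2))$. Its Casimir element $C$
commutes with them and is given by
\begin{equation}\label{cas}
\kappa f_1e_1=\kappa C-q^{h_1}-q^{-2}q^{-h_1}.
\end{equation}
The Verma module $\pi^+_\mu$ has a basis $v_0,v_1,\dots$ on which $e_1,f_1,h_1$ act
by the operators
\begin{equation}\label{verma}
Ev_n=[n]_q[\mu-n+1]_q\,v_{n-1},\qquad Fv_n=v_{n+1},\qquad Hv_n=(\mu-2n)v_n .
\end{equation}
The evaluation module $\pi^+_\mu(x)$ is the same space, with $\B_+$ acting by
$e_0\mapsto F$, $e_1\mapsto xE$, $h_1\mapsto H$.

\subsection{q-oscillator algebras}
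For $i=1,2$, the algebra $\mathrm{Osc}_i$ has generators $\es_i,\fs_i,\hs_i$ with
$[\hs_i,\es_i]=2\es_i$, $[\hs_i,\fs_i]=-2\fs_i$ and
\begin{align}
\kappa\,\fs_1\es_1&=1-q^{\hs_1}, & \kappa\,\es_1\fs_1&=1-q^{\hs_1-2},\label{osc1}\\
q^2\kappa\,\fs_2\es_2&=1-q^{-\hs_2}, & q^2\kappa\,\es_2\fs_2&=1-q^{2-\hs_2}.
\label{osc2}
\end{align}
Its Fock module $W_i$ has a basis $v_n=\fs_i^nv_0$ $(n\ge0)$, where
$\es_iv_0=\hs_iv_0=0$. In particular $\es_1v_n=\kappa^{-1}(1-q^{-2n})v_{n-1}$, so
\begin{equation}\label{cancel}
\es_1\text{ is surjective on }W_1,\qquad \fs_2\text{ is injective on }W_2 .
\end{equation}
The Verma module \eqref{verma} is realized on $W_1$ by
\begin{equation}\label{EFH}
E=(q^{\mu}-q^{-\mu-\hs_1})\es_1,\qquad F=\fs_1,\qquad H=\hs_1+\mu .
\end{equation}

\section{L-operators}
The formula involves the following representations of $\B_+$.\footnote{The Serre
relations hold for $\eta_x$ because each of their terms contains $e_0$. They hold
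for $\rho^{(i)}_x$ because the three brackets in them can be taken in any order,
and $[\es_1,\fs_1]_{q^{-2}}$ and $[\es_2,\fs_2]_{q^2}$ are scalars.}
\begin{equation}\label{reps}
\begin{array}{c|c|ccc}
 & \text{space} & e_0 & e_1 & h_1=-h_0\\ \hline
\rho^{(i)}_x & W_i & \fs_i & x\es_i & \hs_i\\
\pi^+_\mu(x) & W_1 & \fs_1 & x(q^\mu-q^{-\mu-\hs_1})\es_1 & \hs_1+\mu\\
\eta_x & W_2 & 0 & x\es_2 & \hs_2-\mu
\end{array}
\end{equation}
The universal L-operators of the oscillator modules and of the Verma module are
\[
\A{i}(x)=(\rho^{(i)}_x\otimes1)\R,\qquad \Lplus(x)=(\pi^+_\mu(x)\otimes1)\R .
\]
Their last tensor factor stays in the completion of $\B_-$.

\section{The difference equation and the factorization formula}
Put $\exp_p(t)=\sum_{n\ge0}t^n/(n)_p!$, where $(n)_p=(1-p^n)/(1-p)$ and
$(n)_p!=(1)_p\cdots(n)_p$. The series $\theta(t)=\exp_{q^{-2}}(\lambda t)$ is the
only power series with constant term $1$ that satisfies
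\begin{equation}\label{diff}
\theta(q^{-2}t)=(1-\kappa t)\,\theta(t).
\end{equation}
Indeed, for $\sum c_nt^n$ this equation says $(1-q^{-2n})c_n=\kappa c_{n-1}$, and
$\kappa=\lambda(1-q^{-2})$.

If $k$ is invertible and $kt=q^2tk$, then conjugating a power series in $t$ by
$k^{-1}$ replaces $t$ with $q^{-2}t$. So \eqref{diff} can be written in either of
the forms
\begin{equation}\label{conj}
\theta(t)\,k=k(1-\kappa t)\,\theta(t),\qquad\qquad
k^{-1}\theta(t)=\theta(t)\,(1-\kappa t)k^{-1}.
\end{equation}

\subsection{The intertwiner}\label{sec-int}
On $W_1\otimes W_2$ we omit tensor signs and take
\[
t=\es_1\fs_2,\qquad k=q^{\hs_1},\qquad \Os=\theta(t).
\]
Then $kt=q^2tk$. Since $t$ is locally nilpotent, $\Os$ is a well defined invertible
operator. Like $t$, it commutes with $\es_1$, $\fs_2$ and $\hs_1+\hs_2$.

Consider the two actions
$\alpha=(\rho^{(1)}_{xq^\mu}\otimes\rho^{(2)}_{xq^{-\mu}})\Delta$ and
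$\beta=(\pi^+_\mu(x)\otimes\eta_x)\Delta$ of $\B_+$ on this space. By \eqref{cop}
and \eqref{reps}, both send $h_1$ to $\hs_1+\hs_2$, and
\begin{align*}
\alpha(e_0)&=\fs_1+k\fs_2, &
\alpha(e_1)&=xq^\mu\es_1+xq^{-\mu}k^{-1}\es_2,\\
\beta(e_0)&=\fs_1, &
\beta(e_1)&=xq^\mu\es_1+xq^{-\mu}k^{-1}(\es_2-\es_1).
\end{align*}
We claim that
\begin{equation}\label{int}
\alpha(a)\,\Os=\Os\,\beta(a)\qquad\text{for all }a\in\B_+ .
\end{equation}
This amounts to the two relations
\begin{equation}\label{two}
(\fs_1+k\fs_2)\,\Os=\Os\,\fs_1,\qquad\qquad
k^{-1}\es_2\,\Os=\Os\,k^{-1}(\es_2-\es_1).
\end{equation}
Multiply the first by $\kappa\es_1$ on the right and the second by $q^2\kappa\fs_2$
on the left. These factors commute with $\Os$, and by \eqref{cancel} they can be
cancelled again. Using \eqref{osc1}, \eqref{osc2} and $q^2k^{-1}t=tk^{-1}$, we see
that \eqref{two} is equivalent to
\begin{align*}
\bigl(1-k(1-\kappa t)\bigr)\,\Os&=\Os\,(1-k),\\
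\bigl(k^{-1}-q^{-\hs_1-\hs_2}\bigr)\,\Os
&=\Os\,\bigl((1-\kappa t)k^{-1}-q^{-\hs_1-\hs_2}\bigr).
\end{align*}
The terms $1$ and $q^{-\hs_1-\hs_2}$ commute with $\Os$ and drop out. What is left
is exactly \eqref{conj}, which proves \eqref{int}.

\subsection{The L-operator of $\eta_x$}\label{sec-tri}
Now take instead
\[
t=e_1\otimes f_1,\qquad k=q^{h_1}\otimes1,
\]
so that again $kt=q^2tk$. By \eqref{Rform}, the part $\sum_n\Rb_{0,n}$ of $\Rb$
which is free of $e_0$ and $f_0$ is a power series $\vartheta(t)$ with constant
term $1$. Put $a=f_1$ in \eqref{Rax}, move $q^{h_1\otimes h_1/2}$ to the right, and
keep the terms of degree zero in $f_0$:
\[
(f_1\otimes1+q^{h_1}\otimes f_1)\,\vartheta(t)
=\vartheta(t)\,(f_1\otimes1+q^{-h_1}\otimes f_1).
\]
Multiply on the right by $-\kappa e_1\otimes1$, which commutes with $t$, and insert
\eqref{cas}. The Casimir element drops out, leaving
\[
\bigl(k(1-\kappa t)+q^{-2}k^{-1}\bigr)\,\vartheta(t)
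=\vartheta(t)\,\bigl(k+k^{-1}(q^{-2}-\kappa t)\bigr).
\]
The elements $k^{\pm1}t^n$ $(n\ge0)$ are linearly independent by the
Poincar\'e--Birkhoff--Witt theorem for $U_q(sl(2))$. So we may compare the terms
containing $k^{+1}$, and we get $\vartheta(t)k=k(1-\kappa t)\vartheta(t)$. This is
\eqref{conj} once more, hence $\vartheta=\theta$. Since $\eta_x\otimes1$ kills
$\Rb_{m,n}$ for $m>0$, it follows that
\begin{equation}\label{tri}
(\eta_x\otimes1)\R=\exp_{q^{-2}}(\lambda x\,\es_2\otimes f_1)\,
q^{(\hs_2-\mu)\otimes h_1/2}.
\end{equation}

\subsection{The factorization formula}
By \eqref{int}, we have
$\Os_{12}^{-1}\bigl((\alpha\otimes1)\R\bigr)\Os_{12}=(\beta\otimes1)\R$.
Expanding both sides with $(\Delta\otimes1)\R=\R_{13}\R_{23}$ and substituting
\eqref{tri} completes the proof of the following theorem.

\begin{theorem}[Khoroshkin--Tsuboi]\label{main}
Let $\mu\in{\mathbb C}$, $x\in{\mathbb C}^*$ and
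$\Os=\exp_{q^{-2}}(\lambda\,\es_1\otimes\fs_2)$. Then
\begin{equation}\label{fac}
\Os_{12}^{-1}\,\A{1}_{13}(xq^{\mu})\,\A{2}_{23}(xq^{-\mu})\,\Os_{12}
=\Lplus_{13}(x)\,\exp_{q^{-2}}(\lambda\otimes x\es_2\otimes f_1)\,
q^{\frac{1\otimes(\hs_2-\mu)\otimes h_1}{2}}
\end{equation}
as operators on $W_1\otimes W_2$ with coefficients in the completion of $\B_-$.
\end{theorem}

No representation of $\B_-$ has been chosen, and the weights $\mu$ at which the
Verma module is reducible are included. Appendix A shows that the same proof gives
\eqref{fac} in the oscillator algebras themselves.

\section{Baxter Q-operators}
For completeness we recall how the formula for transfer matrices follows, as in
\cite{KT14}. Let $z=q^{h_1/2+\varphi}$ and set
\begin{align*}
\mathcal T^+_\mu(x)&=\mathrm{Tr}_{W_1}
\bigl[\Lplus(x)\,(q^{\varphi(\hs_1+\mu)}\otimes1)\bigr],\\
\Q{i}(x)&=(1-z^{-2})\,\mathrm{Tr}_{W_i}
\bigl[\A{i}(x)\,(q^{\varphi\hs_i}\otimes1)\bigr].
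\end{align*}
Apart from an overall factor $q^{\varphi\mu}$ in the first line, these are formal
power series in $q^{-2\varphi}$. They commute with $z$, because only the terms
$\Rb_{n,n}$ contribute to the traces.

Multiply \eqref{fac} on the right by $q^{\varphi(\hs_1+\hs_2)}$ and take the trace
over $W_1\otimes W_2$. The operator $\Os$ preserves the eigenspaces of
$\hs_1+\hs_2$, which are finite dimensional, so it disappears from the trace. On
the right hand side $\es_2$ is strictly triangular, so the trace over $W_2$ equals
$\sum_{n\ge0}z^{-\mu-2n}=z^{-\mu}/(1-z^{-2})$. This gives the following.

\begin{corollary}[\cite{BLZ,KT14}]
\[
\mathcal T^+_\mu(x)=\frac{z^\mu}{1-z^{-2}}\,\Q{1}(xq^\mu)\,\Q{2}(xq^{-\mu}).
\]
\end{corollary}

\section*{Appendix A: the formula in the oscillator algebras}
The Fock modules entered the proof only to give a meaning to $\Os$ and to cancel
$\es_1$ and $\fs_2$ in Section \ref{sec-int}. Both can be done formally.

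Let ${\mathcal H}$ be the span of the functions $\hs_i^nq^{c\hs_i}$
$(n\ge0,\ c\in{\mathbb C})$. These are entire functions of $\hs_i$, so
${\mathcal H}$ has no zero divisors. The algebra $\mathrm{Osc}_i$ is a generalized
Weyl algebra over ${\mathcal H}$, and hence is the direct sum of the free rank one
modules ${\mathcal H}$, ${\mathcal H}\es_i^n$, ${\mathcal H}\fs_i^n$ $(n\ge1)$
\cite{Bav}. Since $\es_i\fs_i$ and $\fs_i\es_i$ are non-zero elements of
${\mathcal H}$, multiplication by $\es_i$ or $\fs_i$, on either side, maps these
summands injectively into distinct summands.

It follows that right multiplication by $\es_1$ and left multiplication by $\fs_2$
are injective on $\mathrm{Osc}_1\otimes\mathrm{Osc}_2$. Both maps are homogeneous
for the grading by $\mathrm{ad}\,\hs_1$, so they remain injective on series whose
degrees are bounded below. The algebra of such series contains $\Os^{\pm1}$.
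Therefore \eqref{int} and \eqref{fac} hold there too, with $\pi^+_\mu$ understood
as the map \eqref{EFH}.

\end{document}
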